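\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\PT{\mathrm{PT}}
\def\DT{\mathrm{DT}}
\def\cO{\mathcal{O}}
\def\e{\epsilon}
\def\Om{\Omega}

\title{The OSV Formula beyond the Extreme Polar States,\\ and the Entropy Enigma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three results on the relation between the M5-brane elliptic genus and the topological string, for every Calabi-Yau threefold with Picard group $\mathbb Z$. First, an exact version of the OSV formula, with explicit halo corrections, holds on asymptotically three quarters of the polar range at large D4 charge $p$. Earlier theorems cover a fraction of order $1/p$. Second, every D4-D2-D0 index of level $\ell$, polar or not, is determined and bounded by curve counts of degree $O(p^2+\sqrt{p\ell})$. Third, if the D4-D2-D0 index grows as the area law predicts, then the five-dimensional index reaches $e^{cd^{3/2}}$ and the D6-D2-D0 index has the cubic growth of the entropy enigma. The cancellation proposed to rescue OSV at weak coupling is therefore incompatible with the area law.
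\end{abstract}

\tableofcontents

\section{Introduction}

A Calabi-Yau threefold poses two counting problems which at first look unrelated. One counts D4-D2-D0 bound states on an ample divisor. These are the microstates of the MSW black hole \cite{MSW}, and their indices are the coefficients of the modified elliptic genus $Z_{CFT}$. The other counts curves, and is encoded in $Z_{top}$. The OSV conjecture \cite{OSV} joins them in the relation $Z_{CFT}=|Z_{top}|^2$. The lectures \cite{GS} call this its strong form, support it with a heuristic perturbative argument, and leave it open. Its macroscopic counterpart has recently been derived from the gravitational path integral \cite{BBIM}. Here we deal with the microscopic statement.

Denef and Moore \cite{DM} explained the two factors of $Z_{top}$ as a D6-brane and an anti-D6-brane into which a polar D4-brane splits. Let $p$ be the D4 charge, $\kappa$ the triple intersection number, and $\ell$ the excitation level above the pure D4-brane. At large $p$ the polar states are those with $\ell\lesssim\kappa p^3/24$. Toda \cite{Toda} proved the resulting formula for $\ell\lesssim\kappa p^2/16$, and Feyzbakhsh \cite{F} proved it for any Picard rank, again up to levels of order $p^2$. Both assumed a Bogomolov-Gieseker inequality, a version of which is now a theorem \cite{LLPZ}. Further wall-crossing formulae express any D4 index through curve counts of sufficiently high degree \cite{FT1,F,AFKPS}. They have lately been used to find all polar terms in examples with $p=2,3$ \cite{CYC}.

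Denef and Moore also found an obstacle at weak topological coupling. If the D2 and D0 charges on a D6-brane scale as $\lambda^2$ and $\lambda^3$, supergravity suggests that the logarithm of the index grows as $\lambda^k$ with $k=3$. Their derivation reaches weak coupling only if cancellations reduce this to $k\le 2$. This is the index version of the {\it entropy enigma}. Early numerical work favored $k=2$ \cite{HKMT}. On the other hand, numerical studies \cite{HKMT,HL,AKP} and physical arguments \cite{HVX} support the conjecture \cite{KKV} that the five-dimensional index in degree $d$ grows as $e^{cd^{3/2}}$.

We obtain the following results.
\begin{itemize}
\item Theorem 1 is an exact D6-anti-D6 formula for all $\ell<\kappa p^3/32-O(p)$. This raises the proven range from order $p^2$ to order $p^3$, up to the point where a second D6-anti-D6 pair appears.
\item Theorem 2 expresses every D4 index through curves of degree $O(p^2+\sqrt{p\ell})$, and bounds its size in terms of theirs.
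\item Theorem 3 derives the exponents $3/2$ and $3$, as lower bounds, from the area law for the MSW black hole.
\end{itemize}
Theorems 1 and 2 use no conjecture. Theorem 3 is an implication: it assumes the order of growth given by the MSW entropy formula, which we do not prove.

Section 2 sets up the wall-crossing. Sections 3, 4 and 5 contain the three theorems, and section 6 summarizes what is and is not established.

\section{D4 and D6-branes at finite radius}

\subsection{Charges and indices}

Let $X$ be a smooth complex projective threefold with trivial canonical bundle, $H^1(\cO_X)=0$ and $\mathrm{Pic}\,X=\mathbb ZH$ with $H$ ample. The quintic is an example. Put $\kappa=H^3$ and $c_2=c_2(X)\cdot H$. A charge $v$ is a numerical K-theory class. For real $x$ we write
\[
e^{-xH}\mathrm{ch}(v)=(r,\;yH,\;sH^2,\;tH^3).
\]
The Euler pairing is an integer independent of $x$, equal to
\begin{equation}\label{pair}
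\chi(v,v')=\kappa(rt'-r't+sy'-ys')+\frac{c_2}{12}(ry'-r'y).
\end{equation}
Three kinds of charge will appear.
\begin{itemize}
\item {\bf D4}: $r=0$ and $y=p>0$. The {\it slope} is the value of $x$ at which $s=0$. At that value we define the {\it level} $\ell$ by $t=p^3/24-\ell/\kappa$. The index $\Om(v)$ is the rational Joyce-Song invariant \cite{JS} counting Gieseker semistable sheaves. In the notation of \cite{GS}, $D=\kappa p^3/6$ and $\hat q_0=\ell-c_L/24$, where $c_L=\kappa p^3+c_2p$.
\item {\bf D6}: $\mathrm{ch}=e^{bH}(1,0,-\beta,-n)$, with $b$, $n$ and $d=H\cdot\beta$ integers. The index $\DT(d,n)$ counts ideal sheaves.
\item {\bf anti-D6}: $\mathrm{ch}=-e^{bH}(1,0,-\beta,n)$. The index $\PT(d,n)$ counts stable pairs. We call the charge {\it pure} if $d=n=0$.
\end{itemize}
For each $d$ the last two indices vanish when $n\ll0$, and $\PT(0,n)=\delta_{n,0}$. Their generating functions differ by a power of the MacMahon function \cite{Br}. They give $Z_{top}$ through the Gopakumar-Vafa formula
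\begin{equation}\label{gv}
\log\sum_{d,n}\PT(d,n)(-z)^nQ^d=\sum_{g\ge0}\ \sum_{d,k\ge1}\frac{n^g_d}{k}\,(2-z^k-z^{-k})^{g-1}Q^{kd},
\end{equation}
expanded around $z=0$. Only finitely many $n^g_d$ are nonzero for each $d$. See \cite{Pardon,DIW} for proofs.

\subsection{Tilt stability}

We interpolate between large and small volume with tilt stability \cite{BMT}. It depends on $x\in\mathbb R$ and a radius $\rho>0$, and its slope function is $(s-r\rho^2/2)/y$. A charge {\it passes through} $(x,\rho)$ if $y>0$ and this slope vanishes. The points through which a charge passes form its {\it ray}, which we parametrize by $\rho$, as in the scattering diagrams of \cite{Bou}. On the ray of a D4 charge, $x$ is constant. On the ray of a D6 charge $y=b-x$, and on that of an anti-D6 charge $y=x-b$. In both cases
\begin{equation}\label{ray}
\rho^2=y^2-\frac{2d}{\kappa},\qquad t=\frac{y^3}{6}-\frac{n+yd}{\kappa}.
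\end{equation}
We borrow three facts from the literature.

\medskip\noindent$\bullet$ {\bf Indices.} Tilt semistable objects have Joyce-Song invariants \cite{FT0}.\footnote{The construction in \cite{FT0} assumed a Bogomolov-Gieseker conjecture. It is made unconditional in \cite{LLPZ,Rek}.} Along a ray they change only at a locally finite set of walls. We write $\Om^\pm_\rho(v)$ for the values just above and just below radius $\rho$. At large $\rho$ they equal $\Om(v)$, $\DT(d,n)$ and $\PT(d,n)$ in the three cases \cite{Toda,F,AFKPS}.

\medskip\noindent$\bullet$ {\bf Inequalities.} There is a constant $\gamma\ge0$, depending only on $X$, such that $\Om^\pm_\rho(v)\ne0$ implies
\begin{equation}\label{bg}
y\ge|r|\rho,\qquad t\le\Big(\frac{\rho^2}{6}+\gamma\Big)y .
\end{equation}
The first is the Bogomolov inequality of \cite{BMT}. The second follows from Theorem 1.1 of \cite{LLPZ} at zero slope.

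\medskip\noindent$\bullet$ {\bf Wall-crossing} \cite{JS,KS,FT0}. Fix $(x,\rho)$. Take a generator $e_v$ for each charge through this point with $y\ge|r|\rho$, with bracket
\[
[e_v,e_{v'}]=(-1)^{\chi(v,v')-1}\chi(v,v')\,e_{v+v'} .
\]
Group the terms $\Om^-_\rho(v)e_v$ according to the value of $r/y$, exponentiate each group, and multiply in decreasing order of $r/y$. The result equals the same product formed from $\Om^+_\rho$ in increasing order. By (\ref{bg}), each charge has only finitely many contributing decompositions.

\subsection{Halos}

For a D4 charge $v$ with D4 number $j$ and level $\ell$, set
\begin{equation}\label{omega}
\chi_v=\kappa\Big(\frac{j\rho^2}{2}+\frac{j^3}{24}\Big)+\frac{c_2j}{12}-\ell,\qquad
\omega_\rho(v)=(-1)^{\chi_v-1}\chi_v\,\Om(v).
\end{equation}
By (\ref{pair}), $\chi_v=\chi(w,v)$ for every D6 charge $w$ through the same point, and $\chi_v=\chi(v,w)$ for every anti-D6 charge $w$ through it. We use $\omega_\rho$ only when such a $w$ exists.

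\begin{lemma}\label{wc}
In the following sums all charges pass through the same point $(x,\rho)$.

(a) If $v$ is a D4 charge with $p<2\rho$, then $\Om^\pm_\rho(v)=\Om(v)$.

(b) If $w$ is a D6 or anti-D6 charge with $y<3\rho$, then
\begin{equation}\label{halo}
\Om^+_\rho(w)-\Om^-_\rho(w)=\sum_{k\ge1}\frac1{k!}\sum_{w'+v_1+\dots+v_k=w}\Om^-_\rho(w')\prod_{i=1}^k\omega_\rho(v_i),
\end{equation}
where the $v_i$ are D4 charges. The same holds with $\Om^+$ and $\Om^-$ exchanged and $\omega_\rho$ replaced by $-\omega_\rho$.

(c) If $v$ is a D4 charge with $p<4\rho$, then
\[
\Om^+_\rho(v)-\Om^-_\rho(v)=\sum_{w_1+w_2=v}(-1)^{\chi(w_1,w_2)-1}\chi(w_1,w_2)\,\Om^-_\rho(w_1)\,\Om^+_\rho(w_2),
\]
where $w_1$ is a D6 charge and $w_2$ an anti-D6 charge.
\end{lemma}

\begin{proof}
Both $y+r\rho$ and $y-r\rho$ are additive and nonnegative on the generators. So the generators on which $M=y+|r|\rho$ is at least a given number span an ideal. Two D4 charges through the same point have zero pairing.

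Modulo the ideal $M\ge2\rho$, only the commuting D4 charges with $p<2\rho$ remain. Their indices do not jump, at this radius or at any larger one. This proves (a).

Now work modulo $M\ge4\rho$. What remains are the D4 charges with $p<4\rho$ and the charges of rank $\pm1$ with $y<3\rho$. Generators of equal rank commute, and the D4 charges with $p\ge2\rho$ are central. Let $A^\pm$ and $B^\pm$ be the sums of $\Om^\pm_\rho(v)e_v$ in ranks $1$ and $-1$. Let $U$ and $V^\pm$ be the sums in rank zero over $p<2\rho$ and $p\ge2\rho$. The wall-crossing formula reads
\[
e^{A^-}e^{U+V^-}e^{B^-}=e^{B^+}e^{U+V^+}e^{A^+}.
\]
Move $e^U$ to the right on both sides and compare ranks. This gives
\[
A^+=e^{-\mathrm{ad}\,U}A^-,\qquad B^+=e^{\mathrm{ad}\,U}B^-,\qquad V^+-V^-=[A^-,B^+],
\]
which are (b) and (c).
\end{proof}

We call $w'$ in (\ref{halo}) the {\it core} and the $v_i$ the {\it halo}. The formula is the semi-primitive formula of \cite{DM}, and was used for stable pairs in \cite{AFKPS,CYC}.

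\section{An exact OSV formula}

Let $w$ be a D6 or anti-D6 charge with $d\geq0$ and $y<3\rho$. The last condition persists at larger radius, since $y/\rho$ does not increase. Summing the second form of Lemma \ref{wc}(b) along the ray gives
\begin{equation}\label{strip}
\Om^+_\rho(w)=\Om_\infty(w)+\sum_{\rho'>\rho}\ \sum_{k\ge1}\frac{(-1)^k}{k!}\sum_{w'+v_1+\dots+v_k=w}\Om^+_{\rho'}(w')\prod_{i=1}^k\omega_{\rho'}(v_i).
\end{equation}
Here $\Om_\infty$ is $\DT$ or $\PT$. For $\Om^-_\rho(w)$ one sums over $\rho'\ge\rho$ instead. By (\ref{ray}) the core has smaller degree than $w$, so this is a finite recursion. It removes from $Z_{top}$ the halo states which exist at infinite radius but not at radius $\rho$, the ``swing states'' of \cite{DM}. We write $\DT_\rho(d,n)$ for $\Om^-_\rho$ of a D6 charge, and $\PT_\rho(d,n)$ for $\Om^+_\rho$ of an anti-D6 charge.

\begin{theorem}
Let $v$ be a D4 charge with D4 number $p$, slope $x$ and level $\ell<\kappa p^3/32-\kappa\gamma p$. Then
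\begin{equation}\label{osv}
\boxed{\ \Om(v)=\sum_{d_1,n_1,d_2,n_2}(-1)^{I-1}\,I\;\DT_\rho(d_1,n_1)\,\PT_\rho(d_2,n_2)\ }
\end{equation}
where, with $\delta=(d_1-d_2)/(\kappa p)$,
\[
I=\frac{\kappa p^3}{6}+\frac{c_2p}{12}-p(d_1+d_2)-n_1-n_2,\qquad
\rho^2=\frac{p^2}{4}+\delta^2-\frac{d_1+d_2}{\kappa}.
\]
The sum has finitely many nonzero terms. It runs over integers with $d_i\ge0$, $|\delta|<p/2$, $\rho^2>p^2/16$ and
\[
x-\frac p2+\delta\in\mathbb Z,\qquad \ell=n_1+n_2+\frac p2(d_1+d_2)+\frac{\kappa p\,\delta^2}{2}.
\]
Both factors are given by (\ref{strip}), in which only halos of D4 number less than $p/2$ occur.
\end{theorem}

\begin{proof}
The hypothesis says that $t>(p^2/96+\gamma)p$. By (\ref{bg}), the index of $v$ vanishes for $\rho$ slightly above $p/4$. So $\Om(v)$ is the sum of its jumps at $\rho>p/4$, which are given by Lemma \ref{wc}(c).

In a decomposition $v=w_1+w_2$ we have $y_1+y_2=p$. The two charges have the same radius, so (\ref{ray}) gives $y_{1,2}=p/2\pm\delta$ and the stated value of $\rho$. Positivity of the $y_i$ is the condition $|\delta|<p/2$. Integrality of $b_2=x-y_2$ is the stated congruence. Adding the two values of $t$ gives the formula for $\ell$, and Riemann-Roch gives $\chi(w_1,w_2)=I$.

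Finally $y_i\le p-\rho<3\rho$, so (\ref{strip}) applies. A halo of $w_i$ has D4 number at most $y_i-\rho\le p-2\rho<p/2$, and $y-\rho$ does not increase outward along a ray.
\end{proof}

If the subscripts $\rho$ are dropped, (\ref{osv}) is a coefficient of a product of two copies of $Z_{top}$, with the insertion $I$ that supplies the measure factor of \cite{DM}. They can be dropped when $\ell<\kappa p(2p-1)/24-\kappa\gamma p$. In that case (\ref{bg}) allows us to restrict the sum to $\rho>(p-1)/2$, so that $y_i-\rho<1$ and there are no halos. This recovers the formula of \cite{Toda,F}.

The coefficient $1/32$ marks the end of the picture with one D6 and one anti-D6-brane, as anticipated in \cite{DM}. For even $p$ and $S\in|pH/2|$, the sheaf $\cO_S\oplus\cO_S$ has level $\kappa p^3/32$. At $\rho=p/4$ it splits into two D6 and two anti-D6-branes.

\section{Black holes from curves of low degree}

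Single-centered black holes have non-polar charges, which Theorem 1 does not reach. The next result covers them. Write $\ell_+=\max(\ell,0)$.

\begin{theorem}
There is a constant $K$, depending only on $X$, with the following property. Let $v$ be any D4 charge, and let $N\ge K(p^2+\sqrt{p\ell_+})$. Then $\Om(v)$ is a polynomial in the invariants $\PT(d,n)$ with $1\le d\le N$ and $|n|\le N^2$. Its coefficients depend only on $v,N,\kappa,c_2$. If $T\ge\log N$ and all these invariants satisfy $|\PT(d,n)|\le e^{Td}$, then
\begin{equation}\label{bound}
\boxed{\ |\Om(v)|\le e^{KTN}\ }
\end{equation}
\end{theorem}

The starting point is an idea of Feyzbakhsh and Thomas \cite{FT1,F}: bind $v$ to a pure anti-D6-brane and read $\Om(v)$ off the wall where it detaches. In M-theory this turns the black string into a black ring. They take the ring so large that the equations are triangular in the D4 number. This gives poor control of the degree, since the terms of lower D4 number have higher level and must be treated in turn. We keep the ring small and allow larger D4 numbers in the equation. The work lies in finding a weight for which the system is still triangular, with a gap.

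\subsection{An additive energy}

In this section all charges have $r=0$ or $r=-1$. On the ray of such a charge define
\[
j=y-|r|\rho,\qquad E=\frac{\rho^2y}{2}-t-\frac{|r|\rho^3}{3}.
\]
Both are additive in (\ref{halo}), and both vanish for a pure charge. For a D4 charge, $j$ is the D4 number. For an anti-D6 charge put $a=d/\kappa$. Then
\begin{align}
\text{D4:}\quad&E=\frac{j\rho^2}{2}-\frac{j^3}{24}+\frac\ell\kappa,\label{E4}\\
\text{anti-D6:}\quad&E=\rho^2j+\rho j^2+\frac{j^3}{3}+\frac n\kappa,\qquad a=\rho j+\frac{j^2}{2}.\label{E6}
\end{align}
In both cases $E'=\rho j$, where a prime denotes $d/d\rho$ along the ray. For an anti-D6 charge with $d>0$, $j$ is strictly decreasing and
\begin{equation}\label{Eb}
E''=\frac{j^2}{y}\le\frac{a^2}{\rho^3},\qquad\quad \rho^2j\le E-\frac n\kappa\le2\rho a\quad\text{if } j\le\rho .
\end{equation}
A halo needs $j\ge1$, so the jumps (\ref{halo}) occur only at $\rho\le a$.

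Call a charge {\it admissible} at $\rho$ if $j>0$ and $E\ge\rho^2j/4$.

\begin{lemma}\label{pos}
There is $\sigma_0\geq1$, depending only on $X$, such that for $\rho\ge\sigma_0$ every charge with $\Om^\pm_\rho\ne0$ is pure or admissible.
\end{lemma}

\begin{proof}
By (\ref{bg}), $j\ge0$ and $E\ge\rho^2j/3-\gamma(j+|r|\rho)$. For $\rho^2\ge24\gamma$ this settles the D4 charges, and the anti-D6 charges with $\rho j>24\gamma$.

Suppose $\rho j\le24\gamma$ and $\rho$ is large. Then $j<1$, so the index equals $\PT(d,n)$. Also $d$ is bounded, so $n$ is bounded below by a constant. If $d=0$ the charge is pure. Otherwise $\rho^2j\ge\rho a/2\ge\rho/(2\kappa)$, and (\ref{Eb}) gives $E\ge\rho^2j/4$ for large $\rho$.
\end{proof}

Taking $\rho=\sigma_0+a$ recovers a Castelnuovo bound: for some constant $c_0$,
\begin{equation}\label{cast}
\PT(d,n)=0\quad\text{for } n<-c_0d^2 .
\end{equation}

\subsection{The weight}

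Put $\sigma=\sqrt N$, which we can make large by increasing $K$. Below, $C$ denotes constants depending only on $X$. Set
\[
\mu=\frac1{8\kappa},\qquad \e=\frac1{2000\kappa},\qquad f(\rho)=\frac{(\rho-\sigma)^2}{\rho}.
\]
For $\rho>\sigma$ we have $0<f<\rho$, $f'=1-\sigma^2/\rho^2$ and $f''=2\sigma^2/\rho^3$. The quantity $\phi_\rho=E/f$ is additive at each wall. We assign weights as follows.
\begin{itemize}
\item An anti-D6 charge $w$, taken at a radius $\rho\in(\sigma,\sigma^2]$ where it is admissible, has weight $\phi_\rho(w)$.
\item A D4 charge $v$ with $j\le\sigma$ which is admissible at $\sigma$ remains so at larger radius. It has weight $\phi(v)=\min_{\rho>\sigma}\phi_\rho(v)$. The minimum exists because $\phi_\rho(v)$ diverges at both ends. By Lemmas \ref{wc}(a) and \ref{pos}, every other D4 charge with $j\le\sigma$ has zero index.
\end{itemize}
Admissibility gives $\phi_\rho\ge\rho j/4$. So an anti-D6 charge of weight $\phi\le2\e\sigma^2$ has $j\le\rho$ and
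\begin{equation}\label{aphi}
a\le2\rho j\le8\phi .
\end{equation}
It follows that all weights are at least $\mu$. For such a charge Lemma \ref{wc}(b) applies at all radii $\ge\sigma$, and the jumps there lie below $\sigma^2$. By (\ref{Eb}) and (\ref{aphi}) it also has $d\le N$ and $|n|\le N^2$, so its PT invariant is among those in the theorem.

The function $f$ was chosen for the following property. If $w$ is an anti-D6 charge and $\phi\le\e\sigma^2$ is a number with $0<a\le8\phi$, then $a^2\le\phi\sigma^2$. By (\ref{Eb}),
\begin{equation}\label{conc}
h=E_w-\phi f\qquad\text{satisfies}\qquad h''\le-\frac{\phi\sigma^2}{\rho^3}\quad\text{on }[\sigma,\infty).
\end{equation}

\subsection{The induction}

Let $\Theta=K_1T$, where $K_1\ge16\kappa$ is a sufficiently large constant. We claim that for all weights up to $\e\sigma^2$,
\begin{equation}\label{claim}
\text{(i)}\ \ |\Om(v)|\le e^{\Theta(\phi(v)-\mu/2)},\qquad\quad
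\text{(ii)}\ \ |\Om^\pm_\rho(w)|\le e^{\Theta(\phi_\rho(w)-\mu/4)} .
\end{equation}
The claim is empty below weight $\mu$. We raise the bound on the weight in steps of $\mu/2$, proving first (i) and then (ii) at each step.

\medskip\noindent$\bullet$ {\bf The size of a jump.} Consider (\ref{halo}) at a wall $\rho>\sigma$ where $\phi_\rho(w)=\psi\le2\e\sigma^2$. By Lemma \ref{pos} we keep only pure or admissible constituents. Their weights add up to at most $\psi$.

A D4 charge at a given point is fixed by $j$ and $\ell$, and $\ell$ varies in integer steps. So there are at most $\sigma^C$ choices for each $v_i$, and $|\chi_{v_i}|\le\sigma^C$. A wall is fixed by the degree of the core and the total D4 number of the halo, so there are at most $\sigma^C$ walls.

Call the term with $k=1$ and a pure core {\it linear}. There is at most one at each wall, and it requires $j(w)$ to be an integer. If (i) holds for its halo, it is bounded by
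\begin{equation}\label{lin}
\sigma^Ce^{\Theta(\psi-\mu/2)} .
\end{equation}
Every other term has at least two constituents which are not pure, so each has weight at most $\psi-\mu$. Suppose (\ref{claim}) holds up to that weight. Relative to $e^{\Theta\psi}$, the sum over each $v_i$ then costs a factor $\sigma^Ce^{-\Theta\mu/2}\le1/2$, and a core which is not pure costs $e^{-\Theta\mu/4}$. These terms therefore add up to at most
\begin{equation}\label{nonlin}
\sigma^Ce^{\Theta(\psi-3\mu/4)} .
\end{equation}

\medskip\noindent$\bullet$ {\bf Proof of (i).} Let $v$ have D4 number $j$ and weight $\phi\le\e\sigma^2$, attained at $\rho_*$. Stationarity of $E_v/f$ gives
\begin{equation}\label{stat}
\phi=\frac{j\rho_*}{f'(\rho_*)}\ge j\rho_*,\qquad E_v(\rho_*)=j\rho_*^2\,\frac{\rho_*-\sigma}{\rho_*+\sigma}.
\end{equation}
The first relation gives $j\le\e\sigma$. The second, together with admissibility, gives $\rho_*\ge5\sigma/3$. The function $g=E_v-\phi f$ has $g(\rho_*)=g'(\rho_*)=0$. For $\rho\ge\rho_*$ we have
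\[
0\le\phi f''\le\frac{2j\sigma^2}{\rho_*^2-\sigma^2}\le\frac{9j}8,\qquad\text{so}\qquad |g''|=|j-\phi f''|\le j .
\]

Let $x$ be the slope of $v$, and choose $\rho_0\in[\rho_*,\rho_*+1)$ with $x-\rho_0\in\mathbb Z$. A pure anti-D6 charge passes through $(x,\rho_0)$. Let $w$ be its sum with $v$. Then $a=j\rho_0+j^2/2\le2\phi$, so (\ref{conc}) applies. At $\rho_0$ the charges $w$ and $v$ have the same $E$ and the same $j$. So $h$ agrees with $g$ to first order there, which gives $h(\rho_0)\le j/2$ and $|h'(\rho_0)|\le j$. Integrating (\ref{conc}) twice,
\[
h(\rho)\le\frac j2+j|\rho-\rho_0|-\frac{\phi\sigma^2(\rho-\rho_0)^2}{2\rho\rho_0^2}.
\]
Put $u=j|\rho-\rho_0|/\rho$. Since $j\rho_0\le2\phi$ and $\phi\le\e\sigma^2$, we obtain
\begin{equation}\label{key}
\frac{h(\rho)}{\rho}\le\frac\e2+u-\frac{u^2}{8\e}\qquad\text{for all }\rho\ge\sigma .
\end{equation}
Recall that $\phi_\rho(w)-\phi=h/f$. We draw three conclusions.
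\begin{enumerate}
\item If $u\ge9\e$ then $h<0$. If $u<9\e$ then $\rho>\rho_0/(1+9\e)>3\sigma/2$, so $f\ge\rho/9$, while $h/\rho\le5\e/2$. Hence $\phi_\rho(w)\le\phi+23\e\le\phi+\mu/8$ for all $\rho>\sigma$.
\item The radius $\sigma$ must fall in the first of these cases. So $E_w(\sigma)=h(\sigma)<0$, and $\Om^\pm_\sigma(w)=0$ by Lemma \ref{pos}. The PT invariant of $w$ is therefore the sum of its jumps at $\rho>\sigma$.
\item A linear term at $\rho\ne\rho_0$ has an integer D4 number $\tilde\jmath\ne j$. Equating the two expressions (\ref{E6}) for $a$ gives
\[
j(\rho_0-\rho)=(\tilde\jmath-j)\Big(\rho+\frac{j+\tilde\jmath}{2}\Big).
\]
So $u\ge1$, and (\ref{key}) gives $\phi_\rho(w)\le\phi-1$.
\end{enumerate}

The linear term at $\rho_0$ is $\pm\chi_v\Om(v)$. By (\ref{omega}) and (\ref{E4}), $\chi_v=\kappa(j\rho_0^2-E_v(\rho_0))+c_2j/12$. The function $j\rho^2-E_v$ is increasing, and by (\ref{stat}) it is at least $j\sigma^2$ at $\rho_*$. So the integer $\chi_v$ is positive, and we can solve for $\Om(v)$.

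By conclusions 1 and 3, all the other terms involve only weights at most $\phi-7\mu/8$, where the claim is known. By (\ref{lin}) and (\ref{nonlin}) they add up to at most $\sigma^Ce^{\Theta(\phi-5\mu/8)}$. The PT invariant of $w$ is at most $e^{2\kappa T\phi}\le e^{\Theta\phi/8}$, which obeys the same bound because $\phi\ge\mu$. For large $K_1$ we have $\sigma^C\le e^{\Theta\mu/8}$, and (i) follows.

\medskip\noindent$\bullet$ {\bf Proof of (ii).} Let $\phi=\phi_\rho(w)\le\e\sigma^2$. The function $h$ of (\ref{conc}) is concave and vanishes at $\rho$. So $h\le0$ on all of $[\sigma,\rho]$ or on all of $[\rho,\infty)$.

In the first case $E_w(\sigma)\le0$, so the index vanishes at $\sigma$, and we sum the jumps from $\sigma$ to $\rho$. In the second case we start from $\PT(d,n)$ and subtract the jumps between $\rho$ and infinity. Either way, every wall we use has $\psi\le\phi$, and (\ref{lin}) and (\ref{nonlin}) apply. By (\ref{aphi}),
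\[
|\PT(d,n)|\le e^{8\kappa T\phi}\le e^{\Theta\phi/2}\le e^{\Theta(\phi-\mu/2)} .
\]
The total is at most $\sigma^Ce^{\Theta(\phi-\mu/2)}$, which proves (ii).

\medskip\noindent$\bullet$ {\bf End of the proof of Theorem 2.} Let $v$ be the given charge, so that $p\le\sigma$. If $v$ is not admissible at $\sigma$, then $\Om(v)=0$. Otherwise evaluate $\phi_\rho(v)$ at $\rho=2\sigma+\sqrt{\ell_+/(\kappa p)}$, where $f\ge\rho/4$. For large $K$,
\[
\phi(v)\le4p\sigma+6\sqrt{p\ell_+/\kappa}\le\e\sigma^2 .
\]
So (i) gives (\ref{bound}). Each step of the induction expressed an index as a polynomial in earlier indices and at most one PT invariant in the stated range. The coefficients depended only on the charges and on $N,\kappa,c_2$. This proves the first assertion as well. \qed

\section{Why the cancellation does not occur}

The MSW entropy is $S=2\pi\sqrt{D\hat q_0}$. This is also the leading OSV prediction, with $g_{top}\sim\sqrt{\hat q_0/D}$ \cite{GS}. At any fixed coupling, both $\ell$ and $S$ are of order $p^3$. We will assume only such orders of growth, in the form of a lower and an upper bound.
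\begin{itemize}
\item[(L)] There are $\alpha,L>0$ such that, for infinitely many $p$, some D4 charge with D4 number $p$ and level $\ell\le Lp^3$ has $|\Om(v)|\ge e^{\alpha p^3}$.
\item[(U)] There is $A$ such that $|\Om(v)|\le\exp\big[A\big(p^3+\sqrt{p^3\ell_+}\,\big)\big]$ for all D4 charges.
\end{itemize}
The five-dimensional index of \cite{KKV} is defined by
\[
\sum_m\Om_5(d,m)(-z)^m=\sum_gn^g_d\,(2-z-z^{-1})^{g+1}.
\]

\begin{theorem}
(a) If (L) holds, then
\[
\limsup_{d\to\infty}\ d^{-3/2}\log\max_m|\Om_5(d,m)|>0 .
\]
(b) If (L) and (U) hold, then
\[
\limsup_{\lambda\to\infty}\ \lambda^{-3}\log\max_{d\le\lambda^2,\ |n|\le\lambda^3}|\PT(d,n)|>0 .
\]
\end{theorem}

For the charges in (L) we can take $N$ proportional to $p^2$ in Theorem 2. If $T$ could be chosen to be $o(\sqrt N)$, we would get $|\Om(v)|\le e^{o(p^3)}$, contradicting (L). In each part we show that the failure of the conclusion permits such a choice.

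\subsection{The five-dimensional index}

Suppose (a) fails. Then $|\Om_5(d,m)|\le e^{\theta d}$ for all $d\le N$, with $0\le\theta=o(\sqrt N)$. Let $F(d,n)$ be the coefficient of $z^nQ^d$ in (\ref{gv}). By (\ref{cast}) it vanishes for $n<-c_0d^2$. Induction on $d$ and the symmetry $m\to-m$ then give $\Om_5(d,m)=0$ for $|m|>c_0d^2+2$.

The coefficients of $(2-z-z^{-1})^{-2}$ grow polynomially. Hence $|F(d,n)|\le N^Ce^{\theta d}$ for $d\le N$ and $n\le(c_0+1)N^2$. For $n\le N^2$, exponentiating (\ref{gv}) writes $\PT(d,n)$ as a sum of at most $N^{Cd}$ products of such coefficients, with degrees adding up to $d$. So we may take $T=\theta+C\log N$. This proves (a). \qed

\subsection{The entropy enigma}

Suppose (b) fails. We must extend the resulting bound to the much larger D0 charges allowed in Theorem 2. Fix $\eta>0$ and $R=\max(1,6A/\eta)$. Let $\sigma=\sqrt N$ be large and put $\theta=\eta\sigma$. We prove by induction on $d$, for $1\le d\le\sigma^2$, that
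\begin{align}
|\PT(d,n)|&\le e^{\theta(d-1/3)}&&\text{if } n+c_0d^2\le\sigma^5,\label{t1}\\
|\Om^\pm_\rho(w)|&\le e^{\theta d}&&\text{if } R\sigma\le\rho\le\sigma^2\text{ and }E\le2\rho\sigma^2.\label{t2}
\end{align}
Here $w$ is the anti-D6 charge $(d,n)$. Note that (\ref{t2}) also holds for $d=0$. Its condition on $E$ persists at larger radius, since $E'\le a\le\sigma^2$.

\medskip\noindent$\bullet$ {\bf Jumps.} At a wall in the range (\ref{t2}), all constituents have $E\le2\rho\sigma^2$ by Lemma \ref{pos}. A halo charge has $\kappa\rho j_i\le d\le\sigma^2$. By (\ref{E4}) it has $\ell_i\le2\kappa\rho\sigma^2$, so $j_i\ell_i\le2\sigma^4$. Then (U) gives
\[
|\Om(v_i)|\le e^{3Aj_i\sigma^2}\le e^{\theta\rho j_i/2}.
\]
By (\ref{E6}) the core has degree at most $d-\rho\sum j_i$, and (\ref{t2}) applies to it. So each halo charge costs a factor $\sigma^Ce^{-\theta\sigma/2}$ relative to $e^{\theta d}$. All jumps of $w$ in this range together are at most $e^{\theta(d-1/2)}$.

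\medskip\noindent$\bullet$ {\bf Small or negative $n$.} If $|n|\le2R\sigma d$, take $\lambda^3=2R\sigma d$, so that $d\le\lambda^2$. The failure of (b) gives $|\PT(d,n)|\le e^{o(\sigma)d}\le e^{\theta d/2}$, uniformly in $d$. If $n<-2R\sigma d$, then (\ref{Eb}) shows that $E<0$ at $\rho=R\sigma$ and that $E\le2\rho\sigma^2$ beyond it. So $\PT(d,n)$ is a sum of the jumps just estimated. Thus
\begin{equation}\label{t3}
|\PT(d,n)|\le e^{\theta(d-1/2)}\qquad\text{for all } n\le2R\sigma d .
\end{equation}

\medskip\noindent$\bullet$ {\bf Large positive $n$.} In the range (\ref{t1}), $F(d,n)$ differs from $(-1)^n\PT(d,n)$ by products of two or more PT invariants of lower degree. By (\ref{cast}) their factors lie in the same range. So the difference is at most $\sigma^Ce^{\theta(d-2/3)}$.

The terms of positive genus in (\ref{gv}) are symmetric under $z\to1/z$. The genus zero terms contribute $-n\sum_{k|(n,d)}n^0_{d/k}/k^2$ for $n>0$, which is $n$ times a function of period $d$. Hence, for $n>0$,
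\[
|F(d,n)|\le|F(d,-n)|+2n\max_{|n'|\le d}|F(d,n')| .
\]
Together with (\ref{t3}), this bounds $\PT(d,n)$ by $\sigma^Ce^{\theta(d-1/2)}$, which proves (\ref{t1}).

\medskip
In the range (\ref{t2}) we have $n\le2\kappa\sigma^4$, so (\ref{t1}) applies. Subtracting the outer jumps from $\PT(d,n)$ gives (\ref{t2}) and completes the induction. By (\ref{t1}) we may take $T=\eta\sqrt N$ for all large $N$. As $\eta$ was arbitrary, this proves (b). \qed

\section{$\bf Z_{CFT}$, $\bf Z_{top}$ and what remains}

\subsection{Definitions}

\noindent$\bullet$ $\bf Z_{CFT}$. We took its coefficients to be the large volume indices $\Om(v)$, as in \cite{Toda,F,AFKPS}. This avoids the problem of defining the MSW CFT itself. Modularity was not used anywhere.

\medskip\noindent$\bullet$ $\bf Z_{top}$. This is the formal series whose logarithm is (\ref{gv}). The exact formula uses its finite radius version (\ref{strip}).

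\subsection{Relations}

\noindent$\bullet$ {\bf Polar charges.} With the halo corrections included, $Z_{CFT}=|Z_{top}|^2$ holds in the sense of (\ref{osv}), without error term, for $\ell<\kappa p^3/32-\kappa\gamma p$.

\medskip\noindent$\bullet$ {\bf Black hole charges.} At fixed $g_{top}$, curves of degree $O(p^2)$ determine the index exactly. The relation of Theorem 2 is polynomial, and we have not reduced it to a bilinear one.

\medskip\noindent$\bullet$ {\bf Weak coupling.} Suppose the OSV formula gives the right order of growth at even one fixed coupling. Then (L) holds, and the five-dimensional index reaches $e^{cd^{3/2}}$ for some $c>0$ and infinitely many $d$. If (U) holds as well, no uniform bound with exponent $k<3$ can hold for the D6-D2-D0 index. The route to weak coupling through $k\le2$ is then closed.

\medskip
Theorem 3(b) concerns the invariants with the MacMahon factor removed, and their maximum over a range of charges. It does not locate the charges at which the growth occurs. Nor does it exhibit a particular weakly coupled black hole for which the OSV formula fails. A proof of (L) for a given $X$ would make Theorem 3(a) unconditional there.

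\end{document}
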